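\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{{\Large\bf A short proof of the formula for the\\ $(t-1)$-chromatic Ramsey number of a path}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buci\'c and Khamseh found the least $N$ for which every $t$-colouring of the edges of $K_N$ contains a path on $\ell$ vertices avoiding some colour. We give a short, self-contained proof of their theorem and of its asymmetric form. The upper bound comes from the Bondy--Chv\'atal closure lemma and a single induction on the number of vertices.
\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{ramsey} guarantees a monochromatic copy of a given graph $H$ in every $t$-colouring of the edges of a large enough complete graph. The exact threshold is rarely known. One of the first exceptions was the path $P_\ell$ on $\ell$ vertices, whose two-colour Ramsey number was shown to be $\floor{3\ell/2}-1$ by Gerencs\'er and Gy\'arf\'as \cite{GG}.

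A weaker requirement, going back to Erd\H{o}s, Hajnal and Rado \cite{EHR} and studied for general graphs by Chung and Liu \cite{CL}, is that the copy of $H$ should avoid at least one of the $t$ colours. The least order of a complete graph which forces such a copy is the \emph{$(t-1)$-chromatic Ramsey number} $R^t_{t-1}(H)$. For paths, the case $t=2$ is the Gerencs\'er--Gy\'arf\'as theorem, the case $t=3$ is due to Meenakshi and Sundararaghavan \cite{MS}, and the case $t=4$ to Khamseh and Omidi \cite{KO}. Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} solved the problem for matchings for every $t$, and Buci\'c and Khamseh \cite{BK} then did the same for paths.

\begin{thm}[Buci\'c and Khamseh]\label{main}
If $t\ge2$ and $\ell\ge2$, then
$$R^t_{t-1}(P_\ell)=\ell+\floor{\frac{\ell-2}{2^t-2}}.$$
\end{thm}

The proof in \cite{BK} is a double induction which takes the Gerencs\'er--Gy\'arf\'as theorem as a base case. It deletes a vertex $x$ of largest monochromatic degree, finds a slightly shorter path, and extends it by a case analysis. If a long cycle appears instead, a second case analysis and further uses of the induction hypothesis are needed.

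We give a proof which needs neither case analysis and does not assume the two-colour theorem. The key observation concerns the same vertex $x$. Suppose that its largest degree is attained in colour $i$, and consider the graph of edges not of colour $j$, for any $j\ne i$. In this graph \emph{every} missing edge at $x$ satisfies the degree condition of the Bondy--Chv\'atal closure \cite{BC}. We may therefore treat $x$ as adjacent to all other vertices, and extending a path becomes trivial. We also count the vertices a path misses rather than those it covers, which reduces the arithmetic to one line. The asymmetric version of Theorem~\ref{main}, also proved in \cite{BK}, comes out of the same argument.

Several ingredients are borrowed. The choice of $x$, and the idea of shortening all but one of the paths by two when $x$ is deleted, are from \cite{BK}. The lower bound uses the type of colouring found in \cite{GSS,BK}, and the count of missed vertices is used for matchings in \cite{GSS}. The closure of colour-avoiding graphs was recently used by Khamseh and Safareh \cite{KS}, in a different argument, to treat cycles in three colours.

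\section{Preliminaries}

All colourings are edge colourings with colours $1,\dots,t$. The \emph{order} of a path is its number of vertices, and a single vertex is a path. For a graph $G$ on $n\ge1$ vertices, let $L(G)$ be the largest order of a path in $G$, and call
$$d(G)=n-L(G)$$
the \emph{deficiency} of $G$. Given a colouring of $K_n$, we write $G_j$ for the graph obtained from $K_n$ by deleting the edges of colour $j$.

Our only tool is the closure lemma for paths. We include a proof, which is the classical crossing argument.

\begin{lem}[Bondy and Chv\'atal \cite{BC}]\label{closure}
Let $x,y$ be distinct non-adjacent vertices of an $n$-vertex graph $G$. If $\deg x+\deg y\ge n-1$, then $L(G+xy)=L(G)$.
\end{lem}

\begin{proof}
Suppose that $G+xy$ has a path $P=v_1\dots v_m$ with $m>L(G)$. It must use the new edge, say $x=v_k$ and $y=v_{k+1}$. Define a permutation $w\mapsto w^+$ of the vertices by $v_a^+=v_{a+1}$ for $a<m$, by $v_m^+=v_1$, and by $w^+=w$ for $w\notin P$.

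Consider the sets $N(x)^+$ and $N(y)$, with neighbourhoods taken in $G$. Neither contains $y=x^+$. Neither contains $v_1$, since replacing $xy$ in $P$ by $xv_m$ or by $yv_1$ would give a path of order $m$ in $G$. Their sizes add up to at least $n-1$, so they intersect. Thus $xw$ and $yw^+$ are edges of $G$ for some $w\ne v_m$.

If $w\notin P$, replace $xy$ by $xwy$. If $w\in P$, replace $xy$ and $ww^+$ by $xw$ and $yw^+$, which reverses the segment of $P$ between the two removed edges. Either way $G$ has a path of order at least $m$, a contradiction.
\end{proof}

\section{Proof of the main result}

We determine exactly which deficiencies can be achieved simultaneously.

\begin{thm}\label{general}
Let $n,t\ge1$ and $d_1\ge\dots\ge d_t\ge0$ be integers. There is a $t$-colouring of $K_n$ with $d(G_j)\ge d_j$ for every $j$ if and only if
\begin{equation}\label{cond}
d_1+2d_2+\dots+2^{t-1}d_t\le n-1.
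\end{equation}
\end{thm}

To deduce Theorem~\ref{main}, take $d_j=\max(0,n-\ell+1)$ for every $j$. Then $K_n$ has a $t$-colouring with no colour-avoiding $P_\ell$ if and only if $(2^t-1)(n-\ell+1)\le n-1$. This inequality rearranges to $(2^t-2)(n-\ell+1)\le\ell-2$, that is, to $n<\ell+\floor{\frac{\ell-2}{2^t-2}}$.

The two directions of Theorem~\ref{general} correspond to the two bounds on the Ramsey number.

\subsection{The lower bound}

\begin{pro}\label{lower}
If \eqref{cond} holds, then some $t$-colouring of $K_n$ has $d(G_j)\ge d_j$ for every $j$.
\end{pro}

\begin{proof}
Choose disjoint vertex sets $A_t,A_{t-1},\dots,A_1$, in this order, with
$$|A_j|=|C_j|+d_j,\qquad\text{where } C_j=A_{j+1}\cup\dots\cup A_t \text{ and } C_t=\emptyset.$$
Since $|C_{j-1}|=2|C_j|+d_j$, their total size is the left-hand side of \eqref{cond}. So they fit into $K_n$ and leave some vertex $z$ unused. Give each edge the largest colour $j$ such that it meets $A_j$, and colour the edges meeting no $A_j$ arbitrarily.

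In $G_j$, all neighbours of a vertex of $A_j$ lie in $C_j$. Let $P$ be a path in $G_j$. If $z\in P$, then moving one step along $P$ towards $z$ maps $A_j\cap P$ injectively into $C_j$, so $P$ misses at least $d_j$ vertices of $A_j$. If $z\notin P$, then each vertex of $A_j\cap P$, except possibly the last vertex of $P$, is followed by a vertex of $C_j$. So $P$ misses $z$ and at least $d_j-1$ vertices of $A_j$.
\end{proof}

\subsection{The upper bound}

Here we allow some edges to be uncoloured; such edges belong to every $G_j$.

\begin{pro}\label{upper}
Let $n\ge1$, and colour some of the edges of $K_n$ with $t$ colours. Then the colours can be renumbered so that
$$\sum_{j=1}^t2^{j-1}d(G_j)\le n-1.$$
\end{pro}

\begin{proof}
We use induction on $n$, for all $t$ at once. Colours $j$ with $d(G_j)=0$ can be numbered last, and uncolouring their edges does not change the graphs of the other colours. So we may discard them and assume that $d(G_j)\ge1$ for every $j$. If no colours remain there is nothing to prove, and this covers $n=1$.

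Choose a vertex $x$ and a colour $i$ for which the number $\Delta$ of edges of colour $i$ at $x$ is as large as possible. Fix $j\ne i$. In $G_j$ the vertex $x$ has degree at least $\Delta$, and every vertex has degree at least $n-1-\Delta$. Adding edges preserves these bounds, so by Lemma~\ref{closure} we can add all missing edges at $x$, one at a time, without changing $L(G_j)$.

Take a longest path $P$ of $G_j-x$. Then $Px$ is a path in the enlarged graph. As $d(G_j)\ge1$, it misses some vertex $y$, and $Pxy$ is a path there too. Hence $L(G_j-x)\le L(G_j)-2$. Together with the trivial bound $L(G_i-x)\le L(G_i)$, this gives
$$d(G_j-x)\ge d(G_j)+1\quad\text{for all } j\ne i,\qquad\quad d(G_i-x)\ge d(G_i)-1.$$
Number the colours as the induction hypothesis for $K_n-x$ prescribes, still writing $i$ for the chosen colour. Then
$$n-2\ \ge\ \sum_{j=1}^t2^{j-1}d(G_j-x)\ \ge\ \sum_{j=1}^t2^{j-1}d(G_j)+(2^t-1)-2\cdot2^{i-1}.$$
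Since $i\le t$, the last two terms contribute at least $-1$, and the result follows.
\end{proof}

Now suppose that $d(G_j)\ge d_j$ for every $j$. By Proposition~\ref{upper}, some ordering of $d_1,\dots,d_t$, weighted by $1,2,\dots,2^{t-1}$, has sum at most $n-1$. The non-increasing ordering minimises this sum, so \eqref{cond} holds. This completes the proof of Theorem~\ref{general}, and hence of Theorem~\ref{main}.

\subsection{The asymmetric variant}

Let $p(\ell_1,\dots,\ell_t)$ be the least $n$ such that every $t$-colouring of $K_n$ has $L(G_j)\ge\ell_j$ for some $j$. For $k\ge2$ put
$$\sigma_k=\frac{\ell_1+2\ell_2+\dots+2^{k-1}\ell_k-2}{2^k-2}.$$

\begin{cor}\label{asym}
If $t\ge2$ and $2\le\ell_1\le\dots\le\ell_t$, then $p(\ell_1,\dots,\ell_t)=\min_{2\le k\le t}\floor{\sigma_k}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{general} with $d_j=\max(0,n+1-\ell_j)$. The positive $d_j$ form an initial segment, so $n<p(\ell_1,\dots,\ell_t)$ if and only if
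$$\sum_{j=1}^k2^{j-1}(n+1-\ell_j)\le n-1\qquad\text{for all } 1\le k\le t.$$
For $k=1$ this holds because $\ell_1\ge2$. For $k\ge2$ it says that $n+1\le\sigma_k$.
\end{proof}

For $t=2$ we get $\ell_2+\floor{\ell_1/2}-1$, which is the full Gerencs\'er--Gy\'arf\'as theorem. For $t\ge3$ we recover the recursive formula of \cite[Theorem~3.1]{BK}, as follows. Write $p'=p(\ell_1,\dots,\ell_{t-1})$, and note that $\sigma_k$ is a weighted mean of $\sigma_{k-1}$ and $\ell_k$ for $k\ge3$. If $\ell_t\ge p'$, then $\sigma_t\ge p'$, so the minimum is $p'$. If $\ell_t<p'$, then $\ell_k<\sigma_{k-1}$ for all $3\le k\le t$, so $\sigma_2\ge\dots\ge\sigma_t$ and the minimum is $\floor{\sigma_t}$.

\section{Concluding remarks and open problems}

Taking $d_1=\dots=d_t=1$ in Theorem~\ref{general} shows that every $t$-colouring of $K_n$ has a colour-avoiding Hamilton path precisely when $n\le2^t-1$. (The range $n\le 2^t$ in the concluding remarks of the arXiv version of \cite{BK} is too large by one.)

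Two questions from \cite{BK} are not settled by our argument. The first asks for $R^t_{t-1}(C_\ell)$, which Khamseh and Safareh \cite{KS} determined for $t=3$. Our choice of $x$ gives degree sums of at least $n-1$, while the closure lemma for cycles requires $n$. It would be interesting to know whether the induction can be adapted to bridge this gap.

The second asks for long paths using at most $s$ colours, where $s<t-1$. Our degree bound at $x$ relies on each edge being absent from at most one of the graphs $G_j$. This fails once a path has to avoid two or more colours, so a further idea seems to be needed.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BC} J.~A. Bondy and V. Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{BK} M. Buci\'c and A. Khamseh, The $(t-1)$-chromatic Ramsey number for paths, arXiv:2101.00779 (2021).

\bibitem{CL} K.~M. Chung and C.~L. Liu, A generalization of Ramsey theory for graphs, \emph{Discrete Math.} 21 (1978), 117--127.

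\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{GG} L. Gerencs\'er and A. Gy\'arf\'as, On Ramsey-type problems, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.

\bibitem{GSS} A. Gy\'arf\'as, G.~N. S\'ark\"ozy and S. Selkow, Coverings by few monochromatic pieces: a transition between two Ramsey problems, \emph{Graphs Combin.} 31 (2015), 131--140.

\bibitem{KO} A. Khamseh and G.~R. Omidi, A generalization of Ramsey theory for linear forests, \emph{Int. J. Comput. Math.} 89 (2012), 1303--1310.

\bibitem{KS} A. Khamseh and M.~H. Safareh, The $(t-1)$-chromatic Ramsey number of cycles for three colours, arXiv:2611.11187 (2026).

\bibitem{MS} R. Meenakshi and P.~S. Sundararaghavan, Generalized Ramsey numbers for paths in 2-chromatic graphs, \emph{Internat. J. Math. Math. Sci.} 9 (1986), 273--276.

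\bibitem{ramsey} F.~P. Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} 30 (1930), 264--286.

\end{thebibliography}

\end{document}
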